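\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathbf m}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\title{Equivalent skew Schur functions beyond thickened ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skew diagrams with the same skew Schur function are called equivalent. The equivalence classes are known for ribbons, by Billera, Thomas and van Willigenburg, and for diagrams with a single $2\times m$ or $m\times 2$ block, by Jin and Li.

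We determine the class of every connected skew diagram whose $2\times2$ blocks form one connected region, of any shape and thickness. Asymptotically these are a quarter of all connected skew diagrams with a given number of diagonals. The classification extends to a family with arbitrarily many such regions. We also prove that almost every connected skew diagram is equivalent only to itself and its rotation. Both results confirm cases of a conjecture of McNamara and van Willigenburg.
\end{abstract}
\maketitle

\section{Introduction and main results}

The Littlewood--Richardson coefficients $c^\lambda_{\mu\nu}$ govern tensor products of $GL_n$-modules and intersections of Schubert varieties. They are also the coefficients in the expansion
\[
s_{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}s_\nu ,
\]
so one equality of skew Schur functions yields a whole family of equalities among them.

\begin{definition}[\cite{BTvW,MvW,RSvW}]
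We write $D\sim\w D$, and call the two skew diagrams \emph{equivalent}, when $s_D=s_{\w D}$. The class of $D$ is $[D]$.
\end{definition}

The basic example is $D\sim D^*$, where $D^*$ is the rotation of $D$ by $180$ degrees. Billera, Thomas and van Willigenburg \cite{BTvW} found all equivalences between ribbons. Reiner, Shaw and van Willigenburg \cite{RSvW} reduced the general problem to connected diagrams and gave new constructions. McNamara and van Willigenburg \cite{MvW} unified these in one operation $\circ_W$ and proposed the following.

\begin{conjecture}[{\cite[Conjecture 5.7]{MvW}}, abridged]\label{conj}
Connected skew diagrams are equivalent if and only if they can be written as
\[
(\cdots(E_1\circ_{W_2}E_2)\cdots)\circ_{W_k}E_k
\quad\text{and}\quad
(\cdots(E'_1\circ_{W'_2}E'_2)\cdots)\circ_{W'_k}E'_k,
\]
where the $(E_i,W_i)$ satisfy Hypotheses I--IV of \cite{MvW} and each primed factor is the unprimed one or its rotation. A class has $2^\kappa$ elements, where $\kappa$ is the number of nonsymmetric factors in an irreducible factorization.
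\end{conjecture}

Olson-Harris \cite{OH} proved that the condition is sufficient. Its necessity was checked for diagrams with at most $20$ boxes in \cite{MvW}, and Gutschwager \cite{G} studied the multiplicity-free case. The result closest to ours is due to Jin and Li \cite{JL}. They proved necessity for connected diagrams with exactly one maximal $2\times m$ or $m\times2$ block, and showed that these classes have one, two or four elements.

Our aim is to remove the restriction on the shape of the thick part. The \emph{length} of a connected skew diagram $D$ is the number of diagonals it meets. Its \emph{interior} is
\[
D^\circ=\{(i,j)\in D:(i+1,j+1)\in D\},
\]
and the edgewise connected components of $D^\circ$ are the \emph{cores} of $D$. Ribbons have no core. The diagrams of \cite{JL} have one core, which is a row or a column. A core is \emph{centred} if equally many diagonals of $D$ lie on either side of it.

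\begin{definition}
A connected skew diagram is \emph{separated} if it has exactly one core, or if
\begin{enumerate}
\item[(S1)] its cores are pairwise inequivalent;
\item[(S2)] one core $C$ is longer than all the others and is not centred;
\item[(S3)] none of the others is equivalent to a core of $C$.
\end{enumerate}
\end{definition}

Section \ref{S:comp} attaches to $D$ an explicit \emph{standard factorization} $(\alpha\circ_WE)\circ\beta$, in which $\alpha$ is a skew diagram and $E,\beta$ are ribbons.

\begin{theorem}\label{T:1}
Let $D$ be separated, with standard factorization $(\alpha\circ_WE)\circ\beta$, and let $\beta=\beta_1\circ\dots\circ\beta_k$ be the irreducible factorization of the ribbon $\beta$. Then $\w D\sim D$ if and only if
\[
\w D=(\alpha'\circ_{W'}E')\circ\beta_1'\circ\dots\circ\beta_k',
\]
where $\alpha'\in\{\alpha,\alpha^*\}$, $(E',W')\in\{(E,W),(E^*,W^*)\}$ and $\beta_i'\in\{\beta_i,\beta_i^*\}$. The class $[D]$ has $2^\kappa$ elements, where $\kappa$ is the number of nonsymmetric diagrams among $\alpha,E,\beta_1,\dots,\beta_k$.
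\end{theorem}

\begin{theorem}\label{T:2}
Among the connected skew diagrams of length $N$, the proportion with $[D]=\{D,D^*\}$ tends to $1$ as $N\to\infty$. The proportion with exactly one core tends to $1/4$.
\end{theorem}

Theorem \ref{T:1} contains the classification of \cite{JL}. For comparison, the number of connected diagrams of length $N$ is the $N$th Catalan number, while \cite{BTvW} and \cite{JL} together cover $O(N^22^N)$ of them. Theorem \ref{T:2} shows that the equivalences predicted by Conjecture \ref{conj} are the only ones for almost all diagrams. We do not prove the conjecture in full; see Section \ref{S:final}.

The main obstacle is the cancellation in the $h$-expansion of $s_D$, which \cite{JL} handles case by case for one block. We avoid it by working with the gradient of the Jacobi--Trudi determinant. The gradient is a product $UV$ of two kernel vectors, and we prove that the ratio $\w U/U$ for equivalent diagrams has no poles. This reduces the problem to identities between ribbons. The analysis of three-part coefficients and the use of the Euclidean algorithm in those identities follow the ideas of \cite[Section 5]{BTvW}, as adapted in \cite{JL}.

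Sections \ref{S:prelim} and \ref{S:comp} set up the notation and the compositions. Sections \ref{S:ratio} and \ref{S:inv} study the ratio $\w U/U$, and Section \ref{S:per} collects lemmas on periodic sequences. Theorems \ref{T:1} and \ref{T:2} are proved in Sections \ref{S:class} and \ref{S:almost}.

\section{Background and preliminaries}\label{S:prelim}

We work in $\Lambda=\Q[h_1,h_2,\dots]$, with $\deg h_i=i$, $h_0=1$ and $h_i=0$ for $i<0$. Put $H=\sum_{i\ge0}h_iz^i$. Intervals consist of integers. A sequence is \emph{$\rho$-periodic off $X$} if its values outside $X$ depend only on the position modulo $\rho$.

\subsection{Words}
Let $D=\lambda/\mu$ be connected, with $k$ rows and no empty rows or columns. Put
\[
A=\{\lambda_i+k-i\},\qquad B=\{\mu_i+k-i\},\qquad J=(h_{a-b})_{b\in B,\,a\in A}.
\]
Then $\min B=0$, the length of $D$ is $N=\max A$, and $s_D=\det J$ by the Jacobi--Trudi identity. The elements of $P=B\setminus A$ are \emph{openers}, and those of $Q=A\setminus B$ are \emph{closers}. Both kinds are \emph{special}. The other positions in $(0,N)$ are \emph{level}. At a level position put $\sigma(x)=1$ if $x\in A\cap B$, and $\sigma(x)=0$ otherwise. These data form the \emph{word} of $D$.

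The \emph{height} $|P\cap[0,x]|-|Q\cap[0,x]|$ counts the boxes in the $(x+1)$st diagonal. The words of connected diagrams are exactly those whose height is positive on $[0,N)$ and zero at $N$. This is the familiar encoding by bicoloured Motzkin paths. More generally, a minor of $(h_{a-b})$ whose heights are all nonnegative is a nonzero skew Schur function. The word of $D^*$ is the reversed word, with openers $P^*=N-Q$ and closers $Q^*=N-P$.

Deleting row $0$ and column $N$ from $J$ leaves a matrix $J^\circ$ with $\det J^\circ=s_{D^\circ}=\prod_Cs_C$, the product being over the cores. The word of a core is a subword $[p,q]$, where the height rises from $1$ to $2$ at $p$ and first returns to $1$ at $q$.

The variable $h_N$ is the last one occurring in $s_D$, and its coefficient is $\pm s_{D^\circ}$. Define
\[
\varphi_D=\pm s_D/s_{D^\circ}=h_N+(\text{a function of }h_1,\dots,h_{N-1}).
\]
The skew Schur function of a connected diagram is irreducible \cite[Section 6]{RSvW}. Hence if $\w D\sim D$, then $\w D$ is connected of length $N$, its cores are equivalent in pairs to those of $D$, and $\varphi_{\w D}=\varphi_D$. A tilde will always refer to $\w D$.

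\subsection{Kernel vectors}
Let $u$ be the row vector with $u_0=1$ such that $uJ$ vanishes outside column $N$. Let $v$ be the column vector with $v_N=1$ such that $Jv$ vanishes outside row $0$. Put
\[
U=\sum_{b\in B}u_bz^b,\qquad V=\sum_{a\in A}v_az^{N-a}.
\]
Rotation of $D$ interchanges $U$ and $V$.

\begin{lemma}\label{L:grad}
We have $\partial\varphi_D/\partial h_i=[z^{N-i}]UV$ for $1\le i\le N$. For $0<x<N$, we have $[z^x]U\ne0$ if and only if $x\in B$, and $[z^x]UH=0$ if and only if $x\in A$.
\end{lemma}

\begin{proof}
Differentiate $\varphi_D=uJv$. The terms from $u$ and $v$ vanish, since $u_0$ and $v_N$ are constant. For the second claim, Cramer's rule writes each coefficient asserted to be nonzero as $\pm1/s_{D^\circ}$ times a minor with nonnegative heights.
\end{proof}

So for $\w D\sim D$ we can define the \emph{ratio}
\begin{equation}\label{E:R}
R=1+R_1z+\dots+R_{N-1}z^{N-1}\equiv\w U/U\equiv V/\w V\pmod{z^N}.
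\end{equation}
Each $R_k$ is homogeneous of degree $k$, and $s_{D^\circ}^kR_k\in\Lambda$.

\subsection{Path series}
For a sequence $\theta$ of numbers, write $\theta_x(j)=\theta(x+j)$ and $\theta^{(y)}(j)=\theta(y-j)$. Define
\[
T_\theta(x,y)=\sum_{x=x_0<\dots<x_k=y}\ \prod_{i=1}^{k-1}(-\theta(x_i))\prod_{i=1}^kh_{x_i-x_{i-1}},\qquad
Z(\theta)=1-\sum_{y>0}\theta(y)T_\theta(0,y)z^y,
\]
with $T_\theta(x,y)=0$ for $y\le x$. If $\theta$ takes the values $0,1$, then $T_\theta(x,y)$ is a ribbon Schur function up to sign. Splitting a path at one step or one vertex gives
\begin{align}
[z^y]\,Z(\theta)(H-1)&=T_\theta(0,y),\label{E:T}\\
\partial T_\theta(0,y)/\partial h_i&=[z^{y-i}]\,Z(\theta)Z(\theta^{(y)}),\label{E:dT}\\
Z(\eta)-Z(\theta)&=\sum_{y>0}(\theta(y)-\eta(y))\,T_\theta(0,y)\,z^yZ(\eta_y).\label{E:res}
\end{align}
By \eqref{E:T}, the functionals $\ell_x^\theta(f)=[z^x]\bigl(f+\theta(x)f\cdot(H-1)\bigr)$ are dual to the series $z^xZ(\theta_x)$. Thus
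\begin{equation}\label{E:dual}
f=\sum_{x\ge0}\ell^\theta_x(f)\,z^xZ(\theta_x).
\end{equation}

Extend $\sigma$ to the special positions by arbitrary values. Then
\begin{equation}\label{E:HG}
s_D=\pm\det\bigl(T_\sigma(p,q)\bigr)_{p\in P,\,q\in Q},
\end{equation}
and deleting row $0$ and column $N$ gives $\pm s_{D^\circ}$. For zero values this is the Schur complement of the unitriangular part of $J$ indexed by $A\cap B$. Changing a value only performs row or column operations. Formula \eqref{E:HG} is a case of the Hamel--Goulden determinant \cite{HG}.

We also need one second derivative. Put
\[
\Theta_g(\theta;a,b)=(g(a)+g(b))\,\theta(a+b)+(g(a+b)-g(b))\,\theta(a)+(g(a+b)-g(a))\,\theta(b).
\]
Let $R$ have homogeneous polynomial coefficients, with $[h_j]R_j=g(j)$, and suppose $\theta-\w\theta=g$ at $a$, $b$ and $a+b$. The derivative $\partial^2/\partial h_a\partial h_b$ of $[z^{a+b}]Z(\theta)$ at $h=0$ is $\theta(a+b)(\theta(a)+\theta(b))$. Expanding the product therefore gives
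\begin{equation}\label{E:quad}
\frac{\partial^2}{\partial h_a\partial h_b}\,\ell^{\w\theta}_{a+b}\bigl(RZ(\theta)\bigr)\Big|_{h=0}=\Theta_g(\theta;a,b)-\Gamma(a,b),
\end{equation}
where $\Gamma(a,b)$ depends only on $R$.

\section{A composition of skew diagrams}\label{S:comp}

Let $\alpha$ be a connected skew diagram.

For a ribbon $\beta$ with $\rho$ boxes, the word of $\alpha\circ\beta$ carries the letter of $\alpha$ at $x$ in position $\rho x$. Between consecutive multiples of $\rho$ it repeats the level letters of $\beta$. This operation is associative and commutes with rotation.

Now let $E$ be a ribbon with $d+w$ boxes, where $0<w<d$, and suppose its first $w$ boxes and its last $w$ boxes form the same ribbon $W$. Then the level letters of $E$ extend to a $d$-periodic sequence. The word of $\alpha\circ_WE$ has openers $dB(\alpha)$ and closers $dA(\alpha)+w$, and its level letters are taken from this periodic sequence.

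These are the operations of \cite[Section 3]{MvW} with a ribbon as right factor, written in terms of words. Our proofs use only the descriptions just given.

\begin{theorem}[{\cite[Theorem 4.1]{BTvW}}]\label{T:BTvW}
Two ribbons are equivalent if and only if they have factorizations under $\circ$ that differ by rotating some factors. The class of a ribbon has $2^\kappa$ elements, where $\kappa$ counts the nonsymmetric factors in its irreducible factorization.
\end{theorem}

The sufficiency in Theorem \ref{T:1} is known \cite{RSvW,MvW}. We include the short proof because we also need a converse.

\begin{proposition}\label{P:suff}
If $\beta\sim\w\beta$ are ribbons, then $\alpha\circ\beta\sim\w\alpha\circ\w\beta$ if and only if $\alpha\sim\w\alpha$. Moreover, $\alpha\circ_WE\sim\alpha^*\circ_WE\sim\alpha\circ_{W^*}E^*$.
\end{proposition}

\begin{proof}
Eliminate from $J$ the elements of $A\cap B$ outside $\rho\Z$. This shows that $\pm s_{\alpha\circ\beta}$ is obtained from $s_\alpha$ by replacing $h_k$ with $\pm s_{(k)\circ\beta}=h_{k\rho}+\cdots$, where $(k)$ is a row. These elements are algebraically independent. By Theorem \ref{T:BTvW} they depend only on $[\beta]$.

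For $\alpha\circ_WE$, use the periodic extension of $\sigma$ in \eqref{E:HG}. The entry at $(db,da+w)$ depends only on $a-b$. Rotating $E$ reverses each of these ribbons, and rotating $\alpha$ reflects the matrix in its antidiagonal. In all cases Schur positivity fixes the sign.
\end{proof}

Call $\rho$ a \emph{modulus} of $D$ if it divides all special positions and $\sigma$ is $\rho$-periodic off $\rho\Z$. Equivalently, $D=\alpha\circ\beta$ with $|\beta|=\rho$. The least common multiple of two moduli is a modulus, so every modulus divides the largest one. The cores of $\alpha\circ\beta$ are the diagrams $C\circ\beta$, where $C$ is a core of $\alpha$. By Proposition \ref{P:suff}, if $\alpha\circ\beta$ is separated then so is $\alpha$.

For a diagram that is not a ribbon, put
\[
\Pi_0=(P\cup P^*)\setminus\{0\},\qquad d=\gcd\Pi_0 .
\]
Modulo $d$, all openers are congruent to $0$ and all closers to $N$.

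\begin{definition}
Write $D=D_0\circ\beta$, where $|\beta|$ is the largest modulus, and let $d$, $N$, $\sigma$ refer to $D_0$. If $d\nmid N$ and $\sigma$ is $d$-periodic on the level positions, write $D_0=\alpha\circ_WE$ with $|E|-|W|=d$. Otherwise take $\alpha=D_0$, $W=\varnothing$ and $E$ a single box. Then $(\alpha\circ_WE)\circ\beta$ is the \emph{standard factorization} of $D$.
\end{definition}

\begin{example}
The diagram $D=(5,4,3,2,1)/(3)$ has one core, the partition $(2,1)$. Here $P=\{0,2\}$, $Q=\{5,9\}$, and $\sigma(x)=1$ exactly at the odd level positions. So $d=2$, $\alpha$ is the partition $(3,2)$, $E$ is a nonsymmetric ribbon with three boxes, and $W$ is one box. By Theorem \ref{T:1}, $[D]$ consists of $D$, the diagram $(5,4,3,2,1)/(1,1,1)$ and their rotations. Composing $D$ with ribbons gives diagrams with one core and arbitrarily large classes.
\end{example}

\section{The ratio of two kernel vectors}\label{S:ratio}

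\begin{proposition}\label{P:poly}
Let $D$ be separated and $\w D\sim D$. After replacing $\w D$ by $\w D^*$ if necessary, all coefficients of $R$ lie in $\Lambda$.
\end{proposition}

We first work near one core. Let $D$ be any connected diagram. Let $C$ be a core that is not equivalent to any other core of $D$, and suppose it occupies $[p,q]$. Put $n=q-p$, $\bar p=N-q$ and $\e=\varphi_C$. Call a rational function \emph{regular} if $s_C$ does not divide its denominator. The regular functions modulo $\e$ form the field $\Q(h_i:i\ne n)$.

Delete row $p$ and column $q$ from $J^\circ$. The resulting determinant is $\pm s_{C^\circ}s_{D^\circ}/s_C$, which is prime to $s_C$. Its Schur complement in $J$ has rows $0,p$, columns $q,N$ and regular entries:
\[
\begin{pmatrix}\Phi&\chi\\ \e&\Psi\end{pmatrix},\qquad \varphi_D=\chi-\Phi\Psi/\e .
\]
By block triangularity, $\Phi=h_q+\cdots$ and $\Psi=h_{N-p}+\cdots$, where the omitted terms involve only earlier variables.

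The row and column operations that produce this matrix have generating functions $U_0$, $z^pU_p$ and $V_N$, $z^{\bar p}V_q$. All four series $U_x,V_y$ are regular with constant term $1$, and
\begin{equation}\label{E:UV}
U=U_0-\frac\Phi\e z^pU_p,\qquad V=V_N-\frac\Psi\e z^{\bar p}V_q .
\end{equation}
As in Lemma \ref{L:grad}, the derivative of the entry $(x,y)$ with respect to $h_i$ is $[z^{y-x-i}]U_xV_y$. Modulo $z^n$, the series $U_p$ and $V_q$ are the kernel vectors of $C$. So their first $n$ coefficients do not involve $h_n$.

If $\w D\sim D$, then $\Phi\Psi\equiv\w\Phi\w\Psi\pmod\e$. A product of two factors, each of the form $h_i+(\text{a function of earlier variables})$, determines the two factors. Hence
\begin{equation}\label{E:pair}
\{\Phi,\Psi\}\equiv\{\w\Phi,\w\Psi\}\pmod\e .
\end{equation}
Call $C$ \emph{aligned} if $\Phi\equiv\w\Phi$ and $\Psi\equiv\w\Psi$. Then $C$ and $\w C$ occupy the same interval. Rotating $\w D$ interchanges $\w\Phi$ and $\w\Psi$, so any one core can be made aligned.

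\begin{lemma}\label{L:reg}
Let $C$ be aligned and $k<N$. Suppose that $R_1,\dots,R_{k-1}$ are regular, and that those with index less than $n$ do not involve $h_n$. Then $R_k$ is regular.
\end{lemma}

\begin{proof}
Write $\w\Phi=\Phi+\e\xi$ and $\w\Psi=\Psi+\e\xi'$ with $\xi,\xi'$ regular. Put $\bar R=\sum_{j<k}R_jz^j$ and $X=\w V_N-\xi'z^{\bar p}\w V_q$. By \eqref{E:R} and \eqref{E:UV},
\[
\bar RX-V_N\equiv\frac\Psi\e z^{\bar p}(\bar R\w V_q-V_q)\pmod{z^k}.
\]
The left side is regular and $\Psi\not\equiv0\pmod\e$. So the coefficients of $\bar R\w V_q-V_q$ of order below $k-\bar p$ vanish modulo $\e$. Those of order at most $k-p-\bar p<n$ do not involve $h_n$, so they vanish identically. Therefore
\[
\bar RX\equiv V_N\pmod{z^{k-p+1}}.
\]
Differentiating $\w\Psi=\Psi+\e\xi'$ gives $\w U_pX\equiv U_pV_N\pmod{\e,z^{N-p}}$. Together these give $\w U_p\equiv\bar RU_p\pmod{\e,z^{k-p+1}}$. Hence
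\[
R_k=[z^k](\w U-\bar RU)=[z^k](\w U_0-\xi z^p\w U_p-\bar RU_0)-\frac\Phi\e[z^{k-p}](\w U_p-\bar RU_p)
\]
is regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:poly}]
Make the longest core $C$ aligned. We claim that every other core $C'$, on $[p',q']$, is then aligned. By symmetry assume that $C'$ precedes $C$. If $C'$ is not aligned, \eqref{E:pair} gives $\Psi_{C'}\equiv\w\Phi_{C'}\pmod{\varphi_{C'}}$, and $\w C'$ ends at $N-p'$.

Work modulo $\varphi_{C'}$. By (S1) and (S3), $s_{C^\circ}$ and the functions of all cores other than $C,C'$ remain nonzero, and they do not involve $h_n$. So $\e=h_n+\cdots$ defines a valuation in which they are units, as is $s_{C'^\circ}$. Eliminating $C$ as above shows that $\Psi_{C'}$ has a simple pole at $\e$, with residue
\[
-(h_{q-p'}+\cdots)(h_{N-p}+\cdots).
\]
Then $\w\Phi_{C'}$ has a pole too. So $\w C$ precedes $\w C'$, and the residue also equals $-(h_q+\cdots)(h_{N-p'-p}+\cdots)$. All four indices exceed $n$, so $\{q-p',N-p\}=\{q,N-p'-p\}$. As $p'>0$, this gives $q=N-p$, contrary to (S2).

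Now use induction on $k$. If $R_1,\dots,R_{k-1}$ are polynomials, Lemma \ref{L:reg} applies to every core. So no irreducible factor of $s_{D^\circ}$ divides the denominator of $R_k$.
\end{proof}

\section{Invariants under equivalence}\label{S:inv}

In this section and in Section \ref{S:class}, $D$ is separated, $\w D\sim D$, and $R$ has polynomial coefficients. The pair $(\w D^*,D^*)$ has the same ratio $R$, so every statement has a \emph{mirror} version. We write $\w\ell_x$ for $\ell_x^{\w\sigma}$.

\begin{lemma}\label{L:syz}
We have $\w P=P$ and $\w Q=Q$. For any extensions of $\sigma$ and $\w\sigma$ to the special positions, there are homogeneous $Y_{q,x}\in\Lambda$ of degree $x-q$ such that
\begin{equation}\label{E:syz}
\w\ell_x\bigl(z^pRZ(\sigma_p)\bigr)=\sum_{q\in Q\setminus\{N\}}T_\sigma(p,q)\,Y_{q,x}\qquad(p\in P,\ x\in(0,N)\setminus P).
\end{equation}
\end{lemma}

\begin{proof}
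By \eqref{E:dual}, $U\equiv\sum_{p\in P}c_pz^pZ(\sigma_p)\pmod{z^N}$, where $c_p=\ell^\sigma_p(U)$. By \eqref{E:T}, the vector $(c_p)$ annihilates the matrix $\mathbf T=(T_\sigma(p,q))$ with $p\in P$, $q\in Q\setminus\{N\}$. So the maximal minors of $\mathbf T$ are $\pm s_{D^\circ}c_p$. They have no common factor. Indeed, $c_0=1$, the polynomial $s_{D^\circ}$ is squarefree, and by \eqref{E:UV} $c_p$ has a pole at $s_C$ when $p$ opens the core $C$.

For $x\notin\w P$ we have $\w\ell_x(RU)=\w\ell_x(\w U)=0$. So the polynomial vector on the left of \eqref{E:syz} is orthogonal to $(c_p)$, and it equals $\mathbf TY$ for a rational vector $Y$. By Cramer's rule, each maximal minor times $Y$ is polynomial. Hence $Y$ is polynomial.

The entries of $\mathbf T$ have no constant term, whereas the left side of \eqref{E:syz} equals $1$ for $p=x$. Thus $x\notin P$. This proves $P\subseteq\w P$. Interchanging $D$ and $\w D$ gives equality, and the mirror statement gives $Q=\w Q$.
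\end{proof}

\begin{lemma}\label{L:G}
Put $G(j)=[h_j]R_j$. Then $G=\sigma-\w\sigma$ at the level positions, $G(N-x)=-G(x)$, and $G$ is $d$-periodic on $(0,N)$.
\end{lemma}

\begin{proof}
The coefficient of $h_{x-p}$ in \eqref{E:syz} shows that $G(x-p)-\sigma(x)+\w\sigma(x)$ is independent of $p<x$, and is zero if $x$ is level. This gives the first claim. With its mirror, it also gives
\begin{equation}\label{E:step}
G(x-p)=G(x)\quad\text{if }p<x,\text{ and either }p\in P,\ x\notin P\ \text{ or }\ p\in P^*,\ x\notin P^*.
\end{equation}

Let $\delta$ be a derivation with $\delta H=fH$, where $f\in z\Q[z]$. The supports in Lemma \ref{L:grad} give $[z^N]\,\delta U\,\delta(VH)=0=[z^N]\,\delta(UH)\,\delta V$. Subtracting, we get $[z^N]\,fUVH\,(\delta U/U-\delta V/V)=0$. Comparing with the same identity for $\w D$ gives
\[
[z^N]\,fUVH\,\delta R/R=0 .
\]
For $f=z^x$ we have $\delta R/R=G(x)z^x+\cdots$, since $R$ is polynomial. Polarizing at $z^x$ and $z^{N-x}$ yields $G(x)+G(N-x)=0$.

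For an opener $p$ and a closer $q$ with $0<p<q<N$, \eqref{E:step} gives $G(q)=G(q-p)=G(N-p)$. The first such opener precedes all these closers, and the last such closer follows all these openers. So all these values equal one constant $c$, and $G=-c$ on $\Pi_0$.

Let $s=\min\Pi_0$, and let $I$ be a level set of $G$ for a value other than $-c$. By \eqref{E:step}, $I$ is closed under subtracting elements of $\Pi_0$ inside $(0,N)$. Take $x\in I$ with $x<s$, and $p\in\Pi_0$. Then $x+p<N$ and $N-x\notin P\cup P^*$. So \eqref{E:step} at $N-x$ gives $x+p\in I$. Therefore $I\cap[1,s]$ is a union of classes modulo $d$. It omits $s$, so $I$ contains no multiple of $d$. Thus $G=-c$ on $d\Z$, and \eqref{E:step} holds without exceptions. The periodicity follows.
\end{proof}

Extend $G$ periodically to $\Z$. From now on we choose the values at special positions so that $\w\sigma=\sigma-G$ everywhere. The \emph{mirror} of a pair $(\theta,\w\theta)$ of sequences on $(0,N)$ is $(\w\theta^{(N)},\theta^{(N)})$. Write $(\tau,\w\tau)$ for the mirror of $(\sigma,\w\sigma)$. Then also $\tau-\w\tau=G$.

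With this choice $Y_{q,q}=0$. By \eqref{E:dual}, for $p\in P$,
\begin{equation}\label{E:defect}
RZ(\sigma_p)-Z(\w\sigma_p)\equiv\sum_{p<x<N}\w\ell_x\bigl(z^pRZ(\sigma_p)\bigr)\,z^{x-p}Z(\w\sigma_x)\pmod{z^{N-p}},
\end{equation}
and none of the factors $\w\ell_x(\cdots)$ has a linear term. Combining this with \eqref{E:syz} gives the next lemma. In it, $[\m]$ extracts the coefficient of a monomial $\m$ in the $h_i$.

\begin{lemma}\label{L:clean}
Let $p\in P$ and $\deg\m<N-p$. Suppose that no divisor $\m'$ of $\m$ has $p+\deg\m'\in Q$, and that no divisor with at least two factors has $p+\deg\m'\in P$. Then $[\m]RZ(\sigma_p)=[\m]Z(\w\sigma_p)$.
\end{lemma}

Similarly, \eqref{E:quad} and \eqref{E:syz} give
\begin{equation}\label{E:triple}
\Theta_G(\sigma_p;a,b)=\Gamma(a,b)+Y(p+a,b)+Y(p+b,a)\qquad(p\in P,\ p+a+b\in(0,N)\setminus P).
\end{equation}
Here $Y(q,b)=[h_b]Y_{q,q+b}$ if $q$ is a closer, and $Y(q,b)=0$ otherwise. The mirror identity for $\tau$ has the same $\Gamma$.

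\section{Lemmas on periodic sequences}\label{S:per}

\subsection{Three-term identities}

\begin{lemma}\label{L:cyc}
Let $g:\Z\to\Q$ be $r$-periodic, with $g(0)=0$ and $g(M-x)=-g(x)$. If $g(b+y)=g(b)$ for all $b\not\equiv M,-y\pmod r$, then $y$ is a period of $g$.
\end{lemma}

\begin{proof}
The differences $g(b+y)-g(b)$ sum to zero over a period. Each exceptional difference equals $g(M+y)$.
\end{proof}

\begin{lemma}\label{L:nu}
Let $g$ be as in Lemma \ref{L:cyc}, with least period $r$. Call $j$ \emph{free} if $j\not\equiv0,M\pmod r$. Let $\mu$ be defined on the free positions of $(0,M)$. Suppose that $\mu g=0$, and that $\Theta_g(\mu;a,b)=0$ whenever $a$, $b$ and $a+b<M$ are free. Put $L=M-r$, and let $\N$ be the set of free $y\in(0,L)$ with $\mu(y+r)\ne\mu(y)$.
\begin{enumerate}
\item[(i)] Identify $[0,L)$ with $\Z/L$. For $y\in\N$, we have $g(b+y)=g(b)$ on $\Z/L$, unless $b$ or $b+y$ is nonzero and not free.
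\item[(ii)] If $r\mid M$ or $L>2r$, then $\N=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu(j)=\mu(j+r)-\mu(j)$, so that $\nu g=0$. Let $a$, $b$ and $a+b<L$ be free. Raising $a$ or $b$ by $r$ in the hypothesis gives
\[
(g(a)+g(b))\,\nu(a+b)=(g(b)-g(a+b))\,\nu(a)=(g(a)-g(a+b))\,\nu(b).
\]
Either $g$ vanishes at all three positions, or $\nu$ vanishes at one of them. So all three products are zero.

Take $y\in\N$. The choice $a=y$ gives (i) when $b+y<L$. The choice $a+b=y$, together with $g(L-x)=-g(x)$, gives it when $b+y>L$. The steps into and out of $0$ follow from $g(y)=0$.

For (ii), suppose $y\in\N$. If $r\mid M$, then (i) and Lemma \ref{L:cyc} make $y$ a period of $g$. If $L>2r$, note that (i) also holds for $L-y$. For one of $y$ and $L-y$, the steps that do not wrap around start in every class modulo $r$. That number is then a period by Lemma \ref{L:cyc}. But a period is not free.
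\end{proof}

The next lemma is a form of the Euclidean argument in \cite[Section 5]{BTvW}.

\begin{lemma}\label{L:euclid}
Let $f,g$ be nonzero functions on $(0,N)$ that change sign under $x\mapsto N-x$. Suppose that $fg=0$, that $\Theta_g(f;a,b)=0$ for all $a+b<N$, and that $\min\supp g<\min\supp f$. Then there is an odd function $\bar g$ on $\Z$, with least period $r>1$, such that $\supp f\subseteq r\Z$ and $g=\bar g$ off $r\Z$. Moreover, $r\mid N$ and $N\ge3r$.
\end{lemma}

\begin{proof}
Let $e=\min\supp f$. Let $\bar g$ be the $e$-periodic function with $\bar g(0)=0$ that agrees with $g$ on $(0,e)$. The identities with $a+b=e$ show that $\bar g$ is odd.

We prove by induction that $f(x)=0$ and $g(x)=\bar g(x)$ for $x\notin r\Z$. Let $x>e$. If $f(x)\ne0$, then $\bar g(a)+\bar g(x-a)=0$ for all $a\not\equiv0,x\pmod r$. By Lemma \ref{L:cyc}, $x$ would be a period. So $f(x)=0$, and the identity for $(x-e,e)$ gives $g(x)=g(x-e)$.

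The last claims hold because $e$ and $N-e$ are distinct elements of $\supp f$.
\end{proof}

\subsection{Forcing a period}
Fix $N$. A set $\Pi\subseteq\rho\Z$ \emph{forces} $\rho$ if the following holds: a function on at least $\lfloor N/\rho\rfloor-1$ consecutive members of a class modulo $\rho$ is constant whenever it has every element of $\Pi$ as a period.

The Fine--Wilf theorem \cite{FW} says that a sequence of length at least $a+b-\gcd(a,b)$ with periods $a$ and $b$ has period $\gcd(a,b)$. So in checking this property, two periods with sum at most $N$ may be replaced by their greatest common divisor.

In particular, $\Pi_0$ forces $d$. Indeed, the least positive element of $P$ plus any element of $P^*$ is at most $N$, and the same holds with $P$ and $P^*$ interchanged.

\begin{lemma}\label{L:force}
Suppose that $\Pi$ forces $\rho$.
\begin{enumerate}
\item[(i)] Let $r\mid\rho$ and $N\ge3\rho$. Let $\theta$ take the values $0,1$ on a nonzero class modulo $r$ in $(0,N)$. If $\theta(j+x)-\theta(j)$ is constant on this class for each $x\in\Pi$, then $\theta$ is $\rho$-periodic on it.
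\item[(ii)] Let $x\in\rho\Z$ with $M=N-x\ge2\rho$. Let $\Y\subseteq(0,M)$ be nonempty, and suppose $\rho'=\gcd(\rho,N,\Y)<\rho$. Then $\Pi\cup\bigl(\{x+y,\,N-y:y\in\Y\}\setminus\{N-\rho'\}\bigr)$ forces $\rho'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\theta(j+r)-\theta(j)$ has all the periods in $\Pi$, so it is $\rho$-periodic. Hence $\theta(j+\rho)-\theta(j)$ is constant on the class. Three values $0,1$ in arithmetic progression are equal, so the constant is zero.

(ii) A function with the given periods is $\rho$-periodic. On its first $M/\rho'-1$ terms, the period $x+y$ gives the period $y$, and $N-y$ gives $M-y$. These two give $\gcd(y,M)\le M/2$. Combining these periods with each other and with $\rho\le M/2$ gives $\rho'$ on a segment that contains a full period $\rho$.

If one of $x+y$ and $N-y$ equals $N-\rho'$, the other gives the period $\rho'$ directly. They cannot both equal $N-\rho'$, because $M\ge4\rho'$.
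\end{proof}

\subsection{Starting points}
Call a monomial \emph{$\rho$-free} if none of its divisors other than $1$ has degree divisible by $\rho$. Write $f\equiv_\rho g$ if $f$ and $g$ have the same coefficient at every $\rho$-free monomial. This relation respects products. In this subsection $R$ is any series with constant term $1$ whose coefficient of $z^j$ is a homogeneous polynomial of degree $j$.

\begin{lemma}\label{L:branch}
Let $\theta,\w\theta,\eta,\w\eta$ be sequences on $(0,M)$ such that $\theta-\eta=\w\theta-\w\eta$ is supported on $\rho\Z$ and is nonzero at $y$. Suppose that the coefficients of
\[
RZ(\theta)-Z(\w\theta)\qquad\text{and}\qquad RZ(\eta)-Z(\w\eta)
\]
vanish at all monomials $\m$ and $h_y\m$ of degree less than $M$, where $\m$ is $\rho$-free.
\begin{enumerate}
\item[(i)] We have $RZ(\eta_y)\equiv_\rho Z(\w\eta_y)\pmod{z^{M-y}}$.
\item[(ii)] If they also vanish at every monomial of degree $y$ whose proper divisors are $\rho$-free, then $RZ(\w\theta^{(y)})\equiv_\rho Z(\theta^{(y)})\pmod{z^y}$.
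\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:res}, the difference of the two displayed series is, up to sign,
\[
\sum_{j\in\rho\Z}(\theta(j)-\eta(j))\,z^j\bigl(T_\theta(0,j)\,RZ(\eta_j)-T_{\w\theta}(0,j)\,Z(\w\eta_j)\bigr).
\]
The only divisor of $h_y\m$ with positive degree in $\rho\Z$ is $h_y$. Taking the coefficient of $h_y\m$ gives (i).

In (ii), the same sum shows that $T_\theta(0,y)$ and $T_{\w\theta}(0,y)$ agree at the stated monomials. These include $h_{y-\deg\m}\m$ for every $\rho$-free $\m$ of degree less than $y$. By \eqref{E:dT}, $Z(\theta)Z(\theta^{(y)})\equiv_\rho Z(\w\theta)Z(\w\theta^{(y)})\pmod{z^y}$. Now use $Z(\w\theta)\equiv_\rho RZ(\theta)$.
\end{proof}

Given a pair $(\theta,\w\theta)$ on $(0,N)$, call $x\in\rho\Z$ a \emph{$\rho$-start} if
\[
RZ(\theta_x)\equiv_\rho Z(\w\theta_x)\pmod{z^{N-x}}
\]
holds for the pair or for its mirror.

\begin{proposition}\label{P:close}
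Let $1<r\mid\rho\mid N$ and $N\ge3\rho$. Assume the following.
\begin{enumerate}
\item[(a)] Off $\rho\Z$, the sequences $\theta$ and $\w\theta$ take the values $0,1$.
\item[(b)] Off $r\Z$, the difference $\theta-\w\theta$ agrees with an odd function $g$ of least period $r$.
\item[(c)] The displayed congruence holds at $x=0$ for both the pair and its mirror.
\item[(d)] Some set $\Pi\subseteq[0,N-2\rho]$ of $\rho$-starts forces $\rho$.
\end{enumerate}
Then there is $\rho'$ with $r\mid\rho'\mid\rho$ such that $\theta$ and $\w\theta$ are $\rho'$-periodic off $\rho'\Z$.
\end{proposition}

\begin{proof}
We use induction on $\rho$. Take $x\in\Pi$. By symmetry, suppose that its congruence holds for the pair itself. The linear terms show that $\theta-\w\theta$ has period $x$ off $\rho\Z$.

Put $\mu=\theta_x-\theta$ on $(0,N-x)$. Off $r\Z$ we have $\mu g=0$, since a nonzero value of $\theta-\w\theta$ determines $\theta$. By \eqref{E:quad}, $\Theta_g(\mu;a,b)=0$ whenever $a,b,a+b\notin r\Z$. So $\mu$ is $r$-periodic off $r\Z$, by Lemma \ref{L:nu}. This holds for every $x\in\Pi$. By Lemma \ref{L:force}(i), $\theta$ is $\rho$-periodic off $r\Z$.

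If every such $\mu$ vanishes off $\rho\Z$, take $\rho'=\rho$. Otherwise choose $x$ with $\Y=\supp\mu\setminus\rho\Z$ nonempty, and put $\rho_1=\gcd(\rho,\Y)$. Then $r\mid\rho_1$ and $\rho_1<\rho$.

Apply Lemma \ref{L:branch} with modulus $\rho_1$, $\eta=\theta_x$ and $y\in\Y$. All the monomials it requires are $\rho$-free, because $y\notin\rho\Z$. Hence $x+y$ and $N-y$ are $\rho_1$-starts. By Lemma \ref{L:force}(ii), the hypotheses hold for $\rho_1$.
\end{proof}

\section{The classification of separated diagrams}\label{S:class}

We return to the setting of Section \ref{S:inv}.

\subsection{Main result of Section \ref{S:class}}

\begin{theorem}\label{T:tri}
At least one of the following holds.
\begin{enumerate}
\item[(A)] $\w D=D$ or $\w D=D^*$.
\item[(B)] $D$ and $\w D$ have a common modulus greater than $1$.
\item[(C)] $d\nmid N$, the sequence $\sigma$ has a $d$-periodic extension, and $\w\sigma(x)=\sigma(N-x)$ at all level positions.
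\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:1}]
Write $D=D_0\circ\beta$ as in the standard factorization. By Theorem \ref{T:BTvW}, we must show that $[D]$ consists of the diagrams $(\alpha'\circ_{W'}E')\circ\w\beta$ with $\w\beta\sim\beta$. These lie in $[D]$ by Proposition \ref{P:suff}. Their number is $2^\kappa$, since the special positions determine $\alpha'$ and the level letters determine $E'$ and $\w\beta$.

For the converse, use induction on $N$. The family above is closed under rotation, so Proposition \ref{P:poly} lets us apply Theorem \ref{T:tri}. Case (A) is clear.

In case (B), write $D=\gamma\circ\delta$ and $\w D=\w\gamma\circ\w\delta$, with $|\delta|=|\w\delta|=\rho>1$. Lemma \ref{L:clean} and its mirror give
\[
Z(\sigma)Z(\w\tau)\equiv Z(\w\sigma)Z(\tau)\pmod{z^\rho}.
\]
By periodicity and \eqref{E:dT}, this says that $T_\sigma(0,\rho)$ and $T_{\w\sigma}(0,\rho)$ have the same gradient. So $\delta\sim\w\delta$, and then $\gamma\sim\w\gamma$ by Proposition \ref{P:suff}. Since $\rho$ divides the largest modulus, $\beta=\beta_0\circ\delta$, and $\gamma=D_0\circ\beta_0$ is the corresponding factorization of $\gamma$. The diagram $\gamma$ is separated and shorter than $D$. The induction hypothesis and Proposition \ref{P:suff} finish this case.

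In case (C), every modulus of $D$ is a modulus of $\w D$. So either (B) holds, or $D=D_0=\alpha\circ_WE$ and $\w D=\alpha\circ_{W^*}E^*$.
\end{proof}

We now prove Theorem \ref{T:tri}. If $G=0$ then $\w D=D$. So assume $G\ne0$, and let $r$ be its least period; then $r>1$ and $r\mid d$.

By Lemma \ref{L:clean}, if $\rho$ divides $d$ and $N$, then every element of $P$ is a $\rho$-start for $(\sigma,\w\sigma)$, and every element of $P^*$ is one for the mirror. Whenever Proposition \ref{P:close} applies with such a $\rho$, we obtain (B).

\subsection{When $d$ divides $N$}
Here $N\ge3d$ and $\Pi_0\subseteq[0,N-2d]$. Proposition \ref{P:close} applies with $\rho=d$, $g=G$ and $\Pi=\Pi_0$.

\subsection{When $d$ does not divide $N$: Part I}
Write $N=nd+w$ with $0<w<d$. Since $D$ has a core, $n\ge2$. The classes of $0$ and $N$ modulo $d$ are the \emph{special classes}. The positions $w$ and $N-w$ are level in both $D$ and $D^*$.

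The goal of this part is Proposition \ref{P:per}. We begin with a lemma that handles the special classes.

\begin{lemma}\label{L:hole}
Let $\X$ be a union of classes modulo $d$ that contains the special classes and is invariant under $x\mapsto N-x$. Suppose that $\sigma$ is $d$-periodic off $\X$. Let $K\subseteq\X$ be a nonzero class. Let $\m$ have degree less than $d$, and suppose that $\deg\m'$ and $K+\deg\m'$ avoid $\X$ for every divisor $\m'\ne1$ of $\m$. Consider the positions $k\in K$ with $0<k<N-\deg\m$. If $\sigma$ is not constant on the level ones, then $[\m]RZ(\sigma_k)=[\m]Z(\w\sigma_k)$ for all these $k$.
\end{lemma}

\begin{proof}
Work modulo the monomials that do not divide $\m$. By periodicity, $Z(\sigma_p)=Z$ is independent of $p\in P$, and $Z(\sigma_k)=Z_K$ is independent of $k$. Separating the paths whose first step is $h_k$ gives
\[
\partial Z(\sigma_p)/\partial h_k=z^k\bigl(\Xi-\sigma(p+k)Z_K\bigr),
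\]
where $\Xi$ depends on neither $p$ nor $k$. The same holds with tildes.

Differentiate \eqref{E:defect} with respect to $h_k$, for $p+k<N-\deg\m$. The only divisor of $h_k\m$ with positive degree in $\X$ is $h_k$. So by \eqref{E:syz} the right side becomes $z^k\Omega_{p+k}$, where $\Omega_{p+k}$ depends only on $p+k$ and is zero unless $p+k\in Q$. Thus
\[
z^{-k}\frac{\partial R}{\partial h_k}\,Z+R\,\Xi-\w\Xi=\sigma(p+k)\bigl(RZ_K-\w Z_K\bigr)+G(k)\w Z_K+\Omega_{p+k}.
\]
Comparing $(p,k)$ with $(0,p+k)$ shows that $z^{-k}\partial R/\partial h_k$ has period $p$ as a function of $k$. The mirror identity gives the periods in $P^*$. Since $\Pi_0$ forces $d$, the left side is independent of $k$. Now take $p=0$ and two level positions where $\sigma$ differs.
\end{proof}

\begin{proposition}\label{P:per}
If $n\ge3$, then either \textup{(B)} holds or $\sigma$ is $d$-periodic on the level positions.
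\end{proposition}

\begin{proof}
Let $\Pi_1=\{d\}$ if $d\in\Pi_0$, and $\Pi_1=\Pi_0$ otherwise. Then $\Pi_1$ forces $d$. Also $N-x>2d$ for all $x\in\Pi_1$, since $(n-1)d\in\Pi_0$ implies $d\in\Pi_0$.

For $x\in\Pi_1$, put $\mu=\sigma_x-\sigma$ if $x\in P$, and $\mu=\tau_x-\tau$ otherwise. Off the special classes we have $\mu G=0$. By \eqref{E:triple},
\begin{equation}\label{E:mu}
\Theta_G(\mu;a,b)=0\qquad(a+b<N-x;\ \ a,b\not\equiv N,\ a+b\not\equiv0\!\!\pmod d).
\end{equation}

Suppose first that $G(0)\ne0$. Taking $b=d$ in \eqref{E:mu} gives $\mu(a+d)=\mu(a)$ off the special classes. By Lemma \ref{L:force}(i), $\sigma$ is $d$-periodic there. On the special classes $G$ is nonzero, so it determines $\sigma$ at the level positions. This case is finished.

From now on $G(0)=G(N)=0$. Call $j$ free if $j\not\equiv0,N\pmod r$.

\smallskip
\emph{Step 1: $\sigma$ is $d$-periodic on the free positions.}
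By Lemma \ref{L:force}(i), it suffices to show that the set $\N$ of Lemma \ref{L:nu} is empty for each $x\in\Pi_1$. Lemma \ref{L:nu}(ii) gives this unless $r=d$ and $N-x=2d+w$. Consider that one value of $x$, and suppose $\N\ne\varnothing$. Lemma \ref{L:force}(i) still shows that $\mu$ vanishes on every free class modulo $d$ that does not meet $\N$.

Put $L=d+w$. On $\Z/L$ the function $G$ is odd, and the nonzero positions that are not free are $\pm w$. Let $\psi$ be $1$ at $w$, $-1$ at $-w$, and $0$ elsewhere. For $y\in\N$ there is a constant $c$ such that $G+c\psi$ has period $y$. Indeed, by Lemma \ref{L:nu}(i):
\begin{itemize}
\item if $w$ and $-w$ lie on different cycles of $b\mapsto b+y$, then $G$ is constant on the rest of each cycle;
\item if they lie on one cycle, then $G$ is constant and odd on each of the two arcs between them, hence zero.
\end{itemize}
For $\zeta=e^{2\pi i/L}$, we then have $\sum_jG(j)\zeta^j=-c(\zeta^w-\zeta^{-w})$. Since $2w<L$, the constant $c$ does not depend on $y$. So $\widehat G=G+c\psi$ is odd with period $\gamma=\gcd(L,\N)$.

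If $w$ were a period of $\widehat G$, then $c=\widehat G(w)=0$, and $G$ would have the period $\gcd(\gamma,w)<r$. So $w$ is not a period. On the other hand, $G(j)=G(j+d)$ gives $\widehat G(j)=\widehat G(j-w)$ for $0<j<w$. Hence $\gamma>w$, and by Lemma \ref{L:cyc} there is $b_0\in(0,\gamma-w)$ with $\widehat G(b_0+w)\ne\widehat G(b_0)$.

Take $y\in\N$. Since $\N\subseteq[\gamma,L-\gamma]\subseteq(w,d)$, the three numbers
\[
b=L-\gamma+b_0,\qquad y+b-d,\qquad y+d-b
\]
lie in $(w,d)$. Modulo $\gamma$ they are $b_0$, $b_0+w$ and $-b_0-w$, all nonzero. So $\mu$ vanishes on their classes modulo $d$. Now \eqref{E:mu} for $(y,b)$ gives $\mu(y)=0$, and for $(b,y+d-b)$ it gives $\mu(y+d)=0$. This contradicts $y\in\N$.

\smallskip
\emph{Step 2: the case $r\nmid N$.}
By Lemma \ref{L:cyc}, there is $b\in(0,r)$ such that $b$ and $N+b$ are free and $G(N+b)\ne G(b)$. For $k\equiv N\pmod r$,
\[
[h_b]\bigl(RZ(\sigma_k)-Z(\w\sigma_k)\bigr)=G(b)-G(k+b)\ne0 .
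\]
Apply Lemma \ref{L:hole} with $\m=h_b$ and $\X$ the set of positions that are not free. It shows that $\sigma$ is $d$-periodic on the level positions congruent to $N$ modulo $r$. Its mirror handles those congruent to $0$.

\smallskip
\emph{Step 3: the case $r\mid N$.}
Suppose that for some $x\in\Pi_1$ the set $\Y=\{y\in\supp\mu:y\not\equiv0,N\bmod d\}$ is nonempty. By symmetry assume $x\in P$. By Step 1, $\rho=\gcd(d,N,\Y)$ is a multiple of $r$. Lemma \ref{L:clean} supplies the hypotheses of Lemma \ref{L:branch} for $\theta=\sigma$, $\eta=\sigma_x$ and $y\in\Y$. So $x+y$ and $N-y$ are $\rho$-starts. Lemma \ref{L:force}(ii) and Proposition \ref{P:close} now give (B).

Otherwise $\sigma$ is $d$-periodic off the special classes. Suppose that it is not constant on the level positions of one of them. Put $\rho=\gcd(d,N)$. Lemma \ref{L:hole} or its mirror applies to every $\rho$-free $\m$ of degree less than $d$, and shows that $N-d$ is a $\rho$-start.

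The set $\Pi_0\cup\{N-d\}$ lies in $[0,N-2\rho]$ and forces $\rho$. Indeed, for a $d$-periodic function on a class modulo $\rho$, the period $N-d$ supplies all but at most one step of the cycle $j\mapsto j+w$ modulo $d$. Proposition \ref{P:close} gives (B) again.
\end{proof}

\subsection{When $d$ does not divide $N$: Part II}
We may now assume that $n=2$, or that $\sigma$ is $d$-periodic on the level positions. If $n=2$, then $P=P^*=\{0,d\}$ and $Q=Q^*=\{d+w,N\}$. In both cases we extend $\sigma$ so that it is constant on each special class. Then $\sigma,\w\sigma,\tau,\w\tau$ take only the values $0,1$. Put
\[
F=\sigma-\tau=\w\sigma-\w\tau .
\]
Then $F(N-x)=-F(x)$ and $FG=0$, and $F$ is constant on each special class. If $F=0$, we have (A) when $n=2$ and (C) when $n\ge3$. So assume $F\ne0$.

\begin{lemma}\label{L:FG}
For all positive $a,b,c$ with $a+b+c=N$,
\[
\Delta(a,b,c):=F(a)(G(b)+G(c))+F(b)(G(a)+G(c))+F(c)(G(a)+G(b))=0 .
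\]
\end{lemma}

\begin{proof}
We have $\Delta(a,b,c)=-\Theta_G(F;a,b)$. By \eqref{E:triple} and its mirror at $p=0$, this vanishes if none of $a,b,c$ lies in $Q\cup Q^*$.

Suppose that $F$ is $d$-periodic. If all three parts are congruent to $N$ modulo $d$, then $\Delta=6F(w)G(w)=0$. Otherwise, lower each part congruent to $N$ to $w$, and add the excess to a part that is not. This does not change $\Delta$, and the new triple avoids $Q\cup Q^*$. This covers $n\ge3$. It also covers $n=2$ with $G(0)\ne0$, because there $\Theta_G(F;a,d)=0$ gives $F(a+d)=F(a)$.

It remains to treat $n=2$ and $G(0)=0$, for the triples $(q,b,d-b)$ with $q=d+w$. If $b$ or $d-b$ equals $w$, then
\[
\Delta=2F(w)G(d-w)=\Delta(w,w,2d-w).
\]
The last expression is zero if $2d-w\ne q$. If $2d-w=q$, then $G(d-w)=G(w)=0$.

Otherwise, use \eqref{E:triple} for $(p,a)=(0,q)$ and for $(p,a)=(d,w)$. Both contain the same term $Y(q,b)$. Subtracting the mirror identities gives $\Theta_G(F;q,b)=\Theta_G(F_d;w,b)$, that is,
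\[
G(w+b)\bigl(F(d+b)-F(b)\bigr)=0 .
\]
Replacing $b$ by $d-b$ gives $G(b)(F(q+b)-F(w+b))=0$. Hence $\Theta_G(F;q,b)=\Theta_G(F;w,b)=0$.
\end{proof}

The expression $\Delta$ is symmetric in $F$ and $G$. So Lemma \ref{L:euclid} applies with $(f,g)=(F,G)$ or $(f,g)=(G,F)$. Let $\bar g$ and $r_1$ be the resulting function and period.

We have $r_1\mid d$. If $f=G$, this is because $\supp G\subseteq r_1\Z$ contains two elements that differ by $d$. If $g=G$, it follows from Lemma \ref{L:cyc}, since $G$ has period $d$ and $N-d>r_1$. Put
\[
\rho=\gcd(d,N,\supp f),\qquad \Y=\supp f\setminus(Q\cup Q^*).
\]
Then $r_1\mid\rho$ and $N\ge3\rho$. We choose the data for Proposition \ref{P:close} as follows.
\begin{itemize}
\item If $f=F$, take the pair $(\sigma,\w\sigma)$, the series $R$, and $\Pi=\Y\cup\Pi_0$. Lemmas \ref{L:clean} and \ref{L:branch}(i), applied to $(\sigma,\w\sigma)$ and $(\tau,\w\tau)$, show that each $y\in\Y$ is a $\rho$-start.
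\item If $f=G$, take the pair $(\sigma,\tau)$, whose mirror is $(\w\sigma,\w\tau)$. Take the series $S=Z(\tau)/Z(\sigma)$ in place of $R$, and $\Pi=\Y$. By Lemma \ref{L:clean} and its mirror, $SZ(\w\sigma)$ and $Z(\w\tau)$ agree at $\m$ and $h_y\m$ whenever $\m$ is $\rho$-free and $y\in\Y$. This gives hypothesis (c). By Lemma \ref{L:branch}(i), each $y\in\Y$ is a $\rho$-start.
\end{itemize}

We check that $\Pi$ forces $\rho$. If $y\in\supp f$ is outside the special classes, then $y$ and $N-y$ lie in $\Y$. They give the period $\gcd(y,N)\le N/3$, since $f(N/2)=0$. If $f$ is nonzero on the special classes, then $w$, $N-w$ and $d$ lie in $\Y$. If $f=F$, the period $d<N/2$ also comes from $\Pi_0$. In the remaining case, $f=G$ is $d$-periodic and vanishes on the special classes, so $d$ lies in the group generated by $\Y$. In every case, the Fine--Wilf theorem combines these periods to $\rho$.

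Finally, if $N-\rho\in\Y$, then also $\rho\in\Y$, and we may discard $N-\rho$. Thus Proposition \ref{P:close} applies and gives (B). This proves Theorem \ref{T:tri}.\qed

\section{Almost all skew diagrams}\label{S:almost}

A \emph{frame} is a pair $(X,Y)$ of possibly empty words whose heights are nonnegative and return to zero. Its \emph{size} is $|X|+|Y|+2$. To \emph{wrap} a connected diagram $C$ in the frame, concatenate an opener, $X$, the word of $C$, $Y$ and a closer. Then $C$ is a core of the new diagram. The \emph{marked frame} has $X$ equal to the single level letter $1$, and $Y$ empty.

\begin{proposition}\label{P:rigid}
Fix frames $\mathfrak f_0,\dots,\mathfrak f_j$ of total size $t$, with $\mathfrak f_j$ marked. Let $D_{j+1}$ be any connected diagram of length $N-t$. Obtain $D_i$ by wrapping $D_{i+1}$ in $\mathfrak f_i$, and put $D=D_0$. If $N-t>2t(t^2+1)$, then $[D]=\{D,D^*\}$.
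\end{proposition}

\begin{proof}
Each $D_{i+1}$ is the unique longest core of $D_i$. Let $\w D\sim D$, and define $\w D_{i+1}$ to be the longest core of $\w D_i$. Then $\w D_i\sim D_i$. The diagram $D_j$ has one core and $d=1$, so Theorem \ref{T:1} gives $\w D_j\in\{D_j,D_j^*\}$.

Rotate $\w D$ so that $D_1$ is aligned. Let $s$ be the product of the skew Schur functions of the other cores of $D$; its degree is at most $t^2$. By induction on $k\le2t$, Lemma \ref{L:reg} shows that $s^kR_k\in\Lambda$. Indeed, at each stage this implies that $R_k$ involves only variables $h_i$ with $i\le2t(t^2+1)<N-t$.

Let $U^{(i)}$ be the kernel vector of $D_i$. Suppose that $\w U^{(i)}\equiv RU^{(i)}\pmod{z^k}$, where $k\le2t$ exceeds the size of $\mathfrak f_i$. Multiply by $\e=\varphi_{D_{i+1}}$ and reduce modulo $\e$. By \eqref{E:UV}, the cores $D_{i+1}$ and $\w D_{i+1}$ begin at the same position $p$, and
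\[
\w U^{(i+1)}\equiv RU^{(i+1)}\pmod{\e,\,z^{k-p}}.
\]
Neither side involves the last variable of $\e$. So this congruence holds without $\e$.

Start with $k=2t$ and apply this for $i=0,\dots,j$. The longest core of $\w D_j$ then begins at position $2$, which excludes $\w D_j=D_j^*$. So $\w D_j=D_j$, and $R\equiv1\pmod{z^t}$. By \eqref{E:R} and Lemma \ref{L:grad}, the words of $D$ and $\w D$ agree at distance less than $t$ from either end. The remaining positions lie in $D_j=\w D_j$, which occupies the same interval in both words.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
There are $\mathrm{Cat}_{k+1}$ words of length $k$ with nonnegative heights returning to zero, and so $\mathrm{Cat}_N$ connected diagrams of length $N$. A fixed sequence of frames of total size $t$ therefore accounts for a proportion $\mathrm{Cat}_{N-t}/\mathrm{Cat}_N\to4^{-t}$.

Give a frame of size $t$ the weight $4^{-t}$. The total weight of all frames is
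\[
\frac1{16}\Bigl(\sum_{k\ge0}\mathrm{Cat}_{k+1}4^{-k}\Bigr)^2=1,
\]
and the marked frame has positive weight. So the finite sequences of frames that end at their first marked frame have total weight $1$. For large $N$, any finitely many of these sequences give disjoint families, since the frames are recovered by passing to the longest core. Proposition \ref{P:rigid} gives the first claim.

A wrapped diagram has exactly one core precisely when its frame consists of level letters. These frames have weight $\frac1{16}\bigl(\sum_k2^k4^{-k}\bigr)^2=\frac14$, and the others have weight $\frac34$. This gives the second claim.
\end{proof}

\section{Final remarks}\label{S:final}

For separated diagrams, Theorem \ref{T:1} proves the necessity in Conjecture \ref{conj}. It also gives the predicted class size, computed from the standard factorization. Theorem \ref{T:2} settles necessity for a set of diagrams of density one.

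The conjecture remains open in general. In particular, Theorem \ref{T:1} does not cover diagrams with two equivalent cores, such as thickened ribbons with several maximal $2\times m$ blocks of the same width.

The ratio $R$ of \eqref{E:R} exists for every equivalence. Our proof needs it to be polynomial, and Section \ref{S:ratio} obtains this from the fact that the poles of $U$ are simple. Repeated cores can produce poles of higher order. A proof of the whole conjecture along these lines would need a version of Sections \ref{S:inv}--\ref{S:class} that allows $R$ to have poles.

\end{document}
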